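\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{assumption}[lem]{Assumption}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\ve}{v^\ep}
\newcommand{\te}{t^\ep}
\newcommand{\n}{\nabla}
\newcommand{\om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{(P^{\ep})}
\newcommand{\Pz}{(P^{0})}
\newcommand{\drift}{(P^{0}_{\ep,\mathrm{drift}})}
\newcommand{\Le}{\mathcal L^\ep}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the convergence to a propagating front in a
degenerate Fisher-KPP equation with advection}
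\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Alfaro and Logak on the
generation, the motion and the $\OO(\ep)$ thickness of the transition
layers in a degenerate Fisher-KPP equation with advection. One
sub-solution, a travelling wave with logistic amplitude, accounts for
both the generation and the motion. The initial support need not be
convex. The original statement requires a correction: the drifted
interface has to be started at the generation time, not at time zero.
We prove the corrected statement, and we determine exactly when the
uncorrected one holds.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the limit $\ep\to0$ of the solutions $\ue$ of
\[
\Pe\quad
\begin{cases}
u_t=\ep\Delta(u^m)-\n\cdot(u\n\ve)+\dfrac1\ep\,u(1-u)
 &\text{in }(0,\infty)\times\om\\[6pt]
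\dfrac{\partial(u^m)}{\partial\nu}=0
 &\text{on }(0,\infty)\times\partial\om\\[6pt]
u(0,x)=u_0(x)&\text{in }\om\,,
\end{cases}
\]
where $m\geq2$ and $\om\subset\R^N$, $N\geq2$, is a smooth bounded
domain with outer normal $\nu$.

\begin{assumption}[Initial data]\label{H1}
The function $u_0$ is continuous. There are a nonempty open set
$\om_0\subset\subset\om$, with smooth boundary $\Gamma_0$, and a
constant $\delta>0$ such that
\begin{equation}\label{slope}
\delta\dist(x,\om\setminus\om_0)\leq u_0(x)\leq
\delta^{-1}\dist(x,\om\setminus\om_0)\quad\text{for all }x\in\om\,.
\end{equation}
\end{assumption}

\begin{rem}
In \cite{AL} the set $\om_0$ is convex, $u_0$ is positive and $C^2$ in
$\om_0$ and vanishes elsewhere, and its normal derivative on $\Gamma_0$
stays away from zero. We read this last condition as including the
continuity of $\n u_0$ from inside up to $\Gamma_0$, so that it implies
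\eqref{slope}. This is how it is used in \cite{AL}: the proofs of
Lemmas 4.4 and 6.1 there deduce from it the upper and the lower bound in
\eqref{slope}.
\end{rem}

\begin{assumption}[Structure of $\ve$]\label{H2}
We have $\ve=v+\ep v_1^\ep$, where $v$ and $v_1^\ep$ are smooth on
$[0,\infty)\times\overline\om$ and, for each $T>0$, $v_1^\ep$ remains
bounded in $C^{1,2}([0,T]\times\overline\om)$ as $\ep\to0$. Moreover
$\partial\ve/\partial\nu=0$ on $\partial\om$.
\end{assumption}

We extend $v$ to a smooth function on $[0,\infty)\times\R^N$ with
compact support in $x$.

\vskip4pt\noindent{\bf Motivation and biological background.}
The unknown $u$ is the density of a population subject to three effects.
It grows logistically, as in \cite{Fish}, \cite{KPP}. It disperses in
response to crowding, which is modelled by the degenerate diffusion
\cite{GN}, \cite{GM}. Lastly it climbs the gradient of a chemical
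concentration $\ve$, which is prescribed here, whereas it is a second
unknown in the chemotaxis systems of \cite{KS}, \cite{MT}.

\vskip4pt\noindent{\bf Formal asymptotic analysis.}
The equation $u_t=(u^m)_{xx}+u(1-u)$ has a travelling wave $U$ of minimal
speed $c^*>0$, which vanishes on a half-line. One therefore expects $\ue$
to approach the indicator function of a set whose boundary solves
\[
\Pz\qquad V_n=c^*+\frac{\partial v}{\partial n}\ \text{ on }\Gamma_t\,,
\qquad \Gamma_t\big|_{t=0}=\Gamma_0\,,
\]
$n$ being the outer normal and $V_n$ the normal velocity.

Our proof follows a more precise picture. A multiple $aU$ of the wave
tends to move at speed $c^*a^{m-1}$ relative to the drift, while its
amplitude obeys $\ep a'=a(1-a)$. By \eqref{slope}, a wave with amplitude
of order $\ep$ fits under $u_0$, at a distance of order $\ep$ from
$\Gamma_0$. Its amplitude then switches from nearly $0$ to nearly $1$ in
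a time window of length $\OO(\ep)$ around
\[
\te:=\ep|\ln\ep|\,.
\]
Thus, up to an error $\OO(\ep)$, the front is only carried by the drift
until time $\te$, and has the additional speed $c^*$ afterwards.

\vskip4pt\noindent{\bf Plan.}
Section \ref{s:results} contains the statements and a comparison with
earlier proofs. Section \ref{s:prelim} gathers standard facts on $\Pe$
and on the interface. Barriers are built in Section \ref{s:generation}
for small times and in Section \ref{s:motion} for the moving front, and
the theorem is deduced in Section \ref{s:proof}. Section \ref{s:origin},
which is not needed for the proof, discusses the time origin of the
drifted interface.

\section{Results and comments}\label{s:results}

The convergence of $\Pe$ to $\Pz$ was obtained by Dkhil \cite{Dkh} for
data which already have a transition layer. Without advection, Hilhorst,
Kersner, Logak and Mimura \cite{HKLM} treated general data with convex
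support, and bounded the thickness of the layers by $\OO(\ep|\ln\ep|)$.
The $\OO(\ep)$ bound, with advection, is due to Alfaro and Logak
\cite{AL}, who saw that it has to be measured from a drifted interface.
This is the result that we prove again.

\vskip4pt\noindent{\bf The drifted interface.}
Fix any $T>0$ such that $\Pz$ has a smooth solution
$\Gamma_t=\partial\om_t$, $\om_t\subset\subset\om$, on $[0,T]$. Such
times exist \cite{Dkh}, and they include all those allowed in \cite{AL}.
We transport $\Gamma_0$ by the flow of $\n v$ up to time $\te$, and from
then on we move it by the law of $\Pz$. That is, we solve
\[
\drift\qquad V_n=c^\ep(t)+\frac{\partial v}{\partial n}\ \text{ on }
\Gamma^\ep_t\,,\qquad\Gamma^\ep_0=\Gamma_0\,,
\]
where
\[
c^\ep(t):=0\ \text{ if }t<\te\,,\qquad
c^\ep(t):=c^*\ \text{ if }t\geq\te\,.
\]
For small $\ep$ the solution $\Gamma_t^\ep=\partial\om_t^\ep$ exists on
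$[0,T]$ and lies within $\OO(\te)$ of $\Gamma_t$, see subsection
\ref{ss:distance}. The hypersurface $\Gamma^\ep_{\te}$ is the ``drifted
initial interface'' of \cite{AL}. We write
$\mathcal N_r(\Gamma):=\{x\in\om:\dist(x,\Gamma)<r\}$.

\begin{thm}[Generation, motion and thickness of the layers]\label{th:main}
For each $\eta\in(0,1/2)$ there is $\CC>0$ such that, if $\ep>0$ is
small enough and $\te\leq t\leq T$, then
\begin{equation}\label{result}
\ue(t,x)\in
\begin{cases}
\,[0,1+\eta]&\text{if }x\in\mathcal N_{\CC\ep}(\Gamma_t^\ep)\\
\,[1-\eta,1+\eta]&\text{if }
 x\in\om_t^\ep\setminus\mathcal N_{\CC\ep}(\Gamma_t^\ep)\\
\,\{0\}&\text{if }x\in(\om\setminus\overline{\om_t^\ep})
 \setminus\mathcal N_{\CC\ep}(\Gamma_t^\ep)\,.
\end{cases}
\end{equation}
\end{thm}

Since $\te\to0$ and $\Gamma_t^\ep\to\Gamma_t$, the sharp interface limit
follows at once.

\begin{cor}[Convergence]
Let $0<t\leq T$. As $\ep\to0$, $\ue(t,x)\to1$ for $x\in\om_t$ and
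$\ue(t,x)\to0$ for $x\in\om\setminus\overline{\om_t}$.
\end{cor}

\noindent{\bf A correction to the statement.}
In \cite[Theorem 2.2]{AL}, estimate \eqref{result} is written with the
solution $\widehat\Gamma_t^\ep$ of $V_n=c^*+\partial v/\partial n$ which
starts from $\Gamma^\ep_{\te}$ at time $0$, instead of time $\te$. Read
literally, this is false in general. For instance, if $v\equiv0$, the
layer at time $\te$ lies within $\OO(\ep)$ of $\Gamma_0$, as
\cite[Theorem 4.1]{AL} also shows, whereas $\widehat\Gamma^\ep_{\te}$ is
at distance $c^*\ep|\ln\ep|$ from $\Gamma_0$.

The argument of \cite[Section 6]{AL} actually compares
$\ue(t+\te,\cdot)$ with $\widehat\Gamma_t^\ep$. If $v$ does not depend on
time, then $\widehat\Gamma^\ep_t=\Gamma^\ep_{t+\te}$ and its conclusion is
exactly Theorem \ref{th:main}. Otherwise time must be shifted in $v$ as
well, which leads again to Theorem \ref{th:main}. The next result shows
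that we also recover the literal statement whenever it is true.

\begin{prop}[The other time origin]\label{prop:origin}
Theorem \ref{th:main} holds with $\widehat\Gamma^\ep_t$ and the region it
encloses in place of $\Gamma^\ep_t$ and $\om^\ep_t$ if and only if
$c^*+\frac{\partial v}{\partial n}(0,\cdot)\equiv0$ on $\Gamma_0$. It
always holds for $\widehat\Gamma^\ep_t$ if $\CC\ep$ is replaced by
$\CC\ep|\ln\ep|$.
\end{prop}

\noindent{\bf Comments on the proof.}
In \cite{AL} the generation of the layers is a separate theorem. It uses
three barriers in Lagrangian coordinates, a perturbed bistable ODE whose
flow is controlled by quoted estimates, the convexity of $\om_0$, and an
auxiliary problem in $\R^N$ which is identified with $\Pe$ by adapting a
result of \cite{HKLM}. None of this is needed here, for two reasons.
\begin{itemize}
\item The sub-solution for the motion can be started at $t=0$, with an
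amplitude of order $\ep$. The lower bound then requires no generation
step.
\item For the upper bound at time $\te$, it is enough to compose the
explicit solution of the logistic equation with the distance to
$\Gamma_t^\ep$. This distance carries the drift, and the concavity of
the solution in its initial value controls the errors.
\end{itemize}
For the motion, we define the amplitude and the shift of the wave by the
differential equations which cancel the error terms, so that no cases
have to be distinguished. Besides elementary differential geometry, we
quote only the well-posedness of $\Pe$ with its comparison principle, and
the existence of the monotone wave $U$.

Several ingredients are borrowed. The drifted interface, the cut-off
distance and the general shape of the barriers are taken from \cite{AL};
see also \cite{HKLM}, where one super-solution serves for both stages, at
precision $\ep|\ln\ep|$. Small time barriers made from the reaction ODE
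appear in \cite{Chen}, \cite{AHM}. Waves whose amplitude and shift solve
ODEs were used by Bir\'o \cite{Bir}, in the spirit of \cite{FM}, to study
the stability of $U$; see also \cite{DQZ}. What we add is the two
observations above.

\section{Comparison principle, well-posedness}\label{s:prelim}

From now on $\ep$ is small, and no constant depends on $\ep$.

\subsection{Problem $\Pe$}

We set
\[
\Le[w]:=w_t-\ep\Delta(w^m)+\n\cdot(w\n\ve)-\ep^{-1}w(1-w)\,.
\]

\begin{defi}\label{def:weak}
A bounded nonnegative $w\in C([t_0,t_1];L^1(\om))$ is a sub-solution on
$[t_0,t_1]$ if
\[
\Big[\int_\om w\varphi\Big]_{t_0}^{t}\leq\int_{t_0}^t\!\int_\om
\Big(w\varphi_t+\ep w^m\Delta\varphi+w\n\ve\cdot\n\varphi
+\frac1\ep w(1-w)\varphi\Big)
\]
for all $t\in[t_0,t_1]$ and all nonnegative
$\varphi\in C^2([t_0,t_1]\times\overline\om)$ with
$\partial\varphi/\partial\nu=0$ on $\partial\om$. Super-solutions satisfy
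the opposite inequality, and solutions satisfy both.
\end{defi}

\begin{thm}[Existence and comparison principle]\label{th:comp}
Problem $\Pe$ has a unique solution $\ue$, which is continuous. If $w^-$
is a sub-solution and $w^+$ a super-solution on $[t_0,t_1]$, and if
$w^-\leq w^+$ at time $t_0$, then $w^-\leq w^+$ on $[t_0,t_1]\times\om$.
\end{thm}

This is the classical framework, also used in \cite{AL}. We refer to
\cite[Theorem 5]{ACP} for the method, to \cite{BH} for equations with a
drift, and to \cite{DB} for the continuity.

\subsection{Problem $\drift$ and the distance function}\label{ss:distance}

The law $V_n=c(t)+\partial v/\partial n$ is of first order, with
characteristics
\begin{equation}\label{char}
\dot X=c(t)\frac{\xi}{|\xi|}+\n v(t,X)\,,\qquad
\dot\xi=-D^2v(t,X)\,\xi\,,
\end{equation}
issued from $(y,n(y))$, $y\in\Gamma_0$. A smooth solution exists as long
as $y\mapsto X(t,y)$ is an embedding; it is then the image of this map,
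and its normal is $\xi/|\xi|$. For $c\equiv c^*$ this is so on $[0,T]$,
by the choice of $T$. Taking $c=c^\ep$ changes \eqref{char} only on
$[0,\te]$. By Gronwall's lemma it changes $(X,\xi)$ by $\OO(\te)$ in each
$C^j(\Gamma_0)$, uniformly on $[0,T]$.

Hence $\Gamma_t^\ep$ exists on $[0,T]$, is $\OO(\te)$ close to
$\Gamma_t$, and has a tubular neighborhood in $\om$ whose radius $4d_0$
is independent of $t$ and $\ep$. In this neighborhood the signed distance
$\widetilde d(t,x)$ to $\Gamma_t^\ep$, negative in $\om_t^\ep$, is smooth
for $t\neq\te$, with uniformly bounded derivatives. Take a smooth, odd,
nondecreasing function $\zeta$, equal to the identity on $[0,2d_0]$ and
constant on $[3d_0,\infty)$, and put $d:=\zeta(\widetilde d\,)$. There is
$M>0$ such that, on $[0,T]\times\overline\om$,
\begin{gather}
|d|+|\n d|+|\Delta d|+|\Delta\ve|\leq M\,,\qquad
|\n d|=1\ \text{ where }|d|<2d_0\,,\label{d1}\\
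|d_t+c^\ep+\n\ve\cdot\n d|\leq M(|d|+\ep)\quad\text{ for }t\neq\te\,.
\label{d2}
\end{gather}
Indeed $d_t+c^\ep+\n v\cdot\n d$ is bounded and Lipschitz in $x$,
uniformly, and it vanishes on $\Gamma_t^\ep$, while
$\n\ve-\n v=\OO(\ep)$. Finally, after reducing $\delta$, \eqref{slope}
becomes
\begin{equation}\label{d3}
\delta\,(-d(0,x))^+\leq u_0(x)\leq\delta^{-1}(-d(0,x))^+\,,
\end{equation}
where $r^+:=\max(r,0)$.

\begin{rem}[Being sub- and super-solutions]\label{rem:weak}
All our barriers have the form $w=G(t,s(t)-d(t,x))$ with $|s|\leq d_0$.
Here $G$ and $s$ are Lipschitz in $t$, $G(t,y)$ vanishes for $y\leq0$ and
is smooth in $y>0$, and both $G$ and $(G^m)_y$ are absolutely continuous
across $y=0$. So $w$ vanishes near $\partial\om$ and, since $|\n d|=1$
near $\{d=s\}$, the distributions $w_t$, $\n w$, $\Delta(w^m)$ are
integrable functions. Integrating by parts, we see that $w$ is a
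sub-solution (a super-solution) as soon as $\Le[w]\leq0$ (respectively
$\geq0$) almost everywhere in $\{w>0\}$.
\end{rem}

\section{The early stage}\label{s:generation}

We only need an upper bound at time $\te$.

\begin{lem}[The support follows the drift]\label{lem:wait}
There is $M_0>0$ such that $\ue(\te,\cdot)\leq1+M_0\ep$ in $\om$, and
$\ue(\te,x)=0$ whenever $d(\te,x)\geq M_0\ep$.
\end{lem}

\begin{proof}
Let $k:=1+2M\ep$ and $\lambda(t):=e^{kt/\ep}$. Note that
$\lambda(\te)=\ep^{-k}\in[1/\ep,2/\ep]$. For $y\geq0$, the function
\[
Y(t,y):=\frac{k\lambda(t)\,y}{\delta+(\lambda(t)-1)\,y}
\]
solves $\ep Y_t=Y(k-Y)$ with $Y(0,y)=ky/\delta$. It lies between $k$ and
$ky/\delta$, and
\begin{equation}\label{Y}
0<Y_y\leq k\lambda/\delta\,,\qquad Y_{yy}\leq0\,,\qquad yY_y\leq Y\,.
\end{equation}
For $0\leq t\leq\te$ we define
\[
w(t,x):=Y\big(t,(s(t)-d(t,x))^+\big)\,,\qquad s(t):=B\ep^2\lambda(t)\,,
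\]
with $B>0$ to be chosen. For small $\ep$ we have $s\leq2B\ep\leq d_0$.

Consider a point where $y:=s-d>0$. As $y\leq d_0+M$, $Y$ is bounded.
Since $m\geq2$, \eqref{d1} and \eqref{Y} give
\[
\Delta(w^m)\leq m(m-1)Y^{m-2}Y_y^2|\n d|^2-mY^{m-1}Y_y\Delta d
\leq C_1\lambda Y_y\,,
\]
where $C_1$ does not depend on $B$. We now use \eqref{d2}, in which
$c^\ep=0$ and $|d|\leq s+y$, and then $yY_y\leq Y$:
\begin{align*}
\Le[w]&=(2M+\Delta\ve)Y+(s'-d_t-\n\ve\cdot\n d)Y_y-\ep\Delta(w^m)\\
&\geq MY+\big(s'-M(s+y+\ep)-C_1\ep\lambda\big)Y_y\\
&\geq\big(s'-Ms-(M+C_1)\ep\lambda\big)Y_y\,.
\end{align*}
Since $s'-Ms=(k-M\ep)B\ep\lambda\geq B\ep\lambda$, the choice
$B:=M+C_1$ makes $w$ a super-solution.

By \eqref{d3}, $w(0,\cdot)\geq u_0$, so that $\ue\leq w$. At time $\te$
we have $w\leq k\lambda/(\lambda-1)\leq k/(1-\ep)$, and $w=0$ where
$d\geq2B\ep$. The lemma follows.
\end{proof}

\section{The propagating front}\label{s:motion}

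\subsection{Materials}

We use the following classical facts \cite{Aro}, \cite{ARR}, \cite{PV}.
The wave of minimal speed can be translated so that $U=0$ on
$[0,\infty)$. It is continuous, $U^m\in C^1(\R)$ and $U(-\infty)=1$. On
$(-\infty,0)$ it is smooth, with $U'<0$ and
\begin{equation}\label{tw}
(U^m)''+c^*U'+U(1-U)=0\,.
\end{equation}

\begin{lem}[Behavior of $U$]\label{lem:U}
There is $C>0$ such that
\[
|z|\big(|U'|+|(U^m)''|\big)\leq C\big(|U'|+U\big)
\quad\text{ for all }z<0\,.
\]
\end{lem}

\begin{proof}
For $-1\leq z<0$ this is clear from \eqref{tw}. For $z\leq-1$ we have
$U\geq U(-1)>0$, so by \eqref{tw} it suffices to bound $|z|(1-U)$ and
$|z|F$, where $F:=-(U^m)'=mU^{m-1}|U'|$. Integrating \eqref{tw}, we get
\[
F(z)+\int_z^yU(1-U)=F(y)+c^*\big(U(z)-U(y)\big)\quad\text{ for }z<y\leq0\,.
\]
The choice $y=0$ gives $\int_{-\infty}^0U(1-U)\leq c^*$, hence
$I:=\int_{-\infty}^0(1-U)<\infty$. For general $y$ we have
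$F(z)\leq F(y)+c^*(1-U(y))$, and also $1-U(z)\leq1-U(y)$. Integrating
over $y\in(z,0)$ yields $|z|F(z)\leq1+c^*I$ and $|z|(1-U(z))\leq I$.
\end{proof}

\subsection{Sub- and super-solutions}

The sub-solution lives on $J_-:=[0,T]$ and the super-solution on
$J_+:=[\te,T]$. Given $L>0$, $\sigma\in(0,1/4)$ and $K\geq1$, we set, for
$t\in J_\pm$,
\begin{equation}\label{barriers}
u^\pm(t,x):=a_\pm(t)\,U\Big(\frac{d(t,x)}\ep\mp p_\pm(t)\Big)\,.
\end{equation}
The amplitudes are
\[
a_\pm(t):=\frac{k_\pm}{1\mp\sigma e^{-k_\pm(t-\te)/\ep}}\,,\qquad
k_\pm:=1\pm L\ep\,.
\]
For small $\ep$ they satisfy
\begin{equation}\label{a}
\ep a_\pm'=a_\pm(1\pm L\ep-a_\pm)\,,\qquad0<a_-<1<a_+<2\,.
\end{equation}
The shift $p_\pm$ equals $K$ at the left end of $J_\pm$ and solves
\begin{equation}\label{p}
p_\pm'=Lp_\pm+\frac1\ep\,\big|c^*a_\pm^{m-1}-c^\ep\big|\,.
\end{equation}

\begin{lem}[Sub- and super-solutions]\label{lem:front}
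There is $L>0$ with the following property. For all $\sigma\in(0,1/4)$
and $K\geq1$ there is a constant $\bar p$ such that, for small $\ep$,
$1\leq p_\pm\leq\bar p$, $u^-$ is a sub-solution on $J_-$ and $u^+$ is a
super-solution on $J_+$.
\end{lem}

\begin{proof}
We first bound the shifts, for any given $L$, $\sigma$, $K$. For $t<\te$
we have $a_-^{m-1}\leq a_-\leq\sigma^{-1}e^{-k_-(\te-t)/\ep}$. For
$t\geq\te$ we have $|a_\pm-1|\leq2(L\ep+e^{-k_\pm(t-\te)/\ep})$. Hence
\[
\big|c^*a_\pm^{m-1}-c^\ep\big|\leq
C\big(\ep+e^{-|t-\te|/(2\ep)}\big)\quad\text{ on }J_\pm\,.
\]
The integral of the right-hand side is at most $C(T+4)\ep$, so \eqref{p}
gives
\[
K\leq p_\pm\leq\bar p:=e^{LT}\big(K+C(T+4)\big)\,.
\]
In particular $\ep p_\pm\leq d_0$ for small $\ep$.

We now write $a$, $p$ for $a_\pm$, $p_\pm$, and evaluate $U$ at
$z:=d/\ep\mp p$. By Remark \ref{rem:weak} we may assume $z<0$. Using
\eqref{tw} and \eqref{a}, we compute
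\begin{equation}\label{identity}
\begin{split}
\frac\ep a\,\Le[u^\pm]={}&\big(\pm\ep p'+c^\ep-c^*a^{m-1}\big)|U'|
\pm\ep LU\\
&+(a^{m-1}-a)\,U(1-U)+R\,,
\end{split}
\end{equation}
where
\begin{align*}
R:={}&(d_t+c^\ep+\n\ve\cdot\n d)\,U'+a^{m-1}(1-|\n d|^2)(U^m)''\\
&-\ep a^{m-1}(U^m)'\Delta d+\ep U\Delta\ve\,.
\end{align*}

By \eqref{d2}, the coefficient of $U'$ in $R$ is at most
$M\ep(|z|+p+1)$ in absolute value. The factor $1-|\n d|^2$ vanishes
unless $|d|\geq2d_0$, and then $\ep|z|\geq d_0$; it is therefore bounded
by $(1+M^2)\ep|z|/d_0$. Since $a<2$, $p\geq1$ and $|(U^m)'|\leq m|U'|$,
Lemma \ref{lem:U} yields
\[
|R|\leq C_2\,\ep\,\big(p|U'|+U\big)\,,
\]
where $C_2$ depends only on $m$, $M$ and $d_0$.

Finally $\pm(a^{m-1}-a)\geq0$, because $m\geq2$ and $a_-<1<a_+$. It now
follows from \eqref{identity} and \eqref{p} that
\[
\pm\frac\ep a\,\Le[u^\pm]\geq(L-C_2)\,\ep\,\big(p|U'|+U\big)\,,
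\]
and we take $L:=C_2$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Let $\sigma:=\eta/2$, and let $M_0$ and $L$ be given by Lemmas
\ref{lem:wait} and \ref{lem:front}. Choose $K\geq1$ so large that
\[
\delta K\geq2/\sigma\qquad\text{and}\qquad(1+\sigma)\,U(M_0-K)>1\,.
\]

We have $u^-\leq\ue$ at time $0$. Indeed, if $u^-(0,x)>0$ then
$d(0,x)<-K\ep$, and \eqref{d3} gives
\[
u^-(0,x)\leq a_-(0)\leq\frac{\ep^{1-L\ep}}\sigma\leq\frac{2\ep}\sigma
\leq\delta K\ep\leq u_0(x)\,.
\]

We have $\ue\leq u^+$ at time $\te$. Indeed, if $\ue(\te,x)>0$ then
Lemma \ref{lem:wait} gives $d(\te,x)<M_0\ep$ and, for small $\ep$,
\[
\ue(\te,x)\leq1+M_0\ep\leq(1+\sigma)\,U(M_0-K)\leq u^+(\te,x)\,.
\]

By Lemma \ref{lem:front} and Theorem \ref{th:comp},
$u^-\leq\ue\leq u^+$ on $[\te,T]\times\om$. On this time interval, and
for small $\ep$, we have $a_-\geq k_-/(1+\sigma)\geq1-\sigma$ and
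$a_+\leq k_+/(1-\sigma)\leq1+\eta$. Since $U$ is nonincreasing,
\[
(1-\sigma)\,U\Big(\frac{d(t,x)}\ep+\bar p\Big)\leq\ue(t,x)\leq
(1+\eta)\,U\Big(\frac{d(t,x)}\ep-\bar p\Big)\,.
\]
Choose $\CC\geq\bar p$ with $U(\bar p-\CC)\geq1-\sigma$. Then
$0\leq\ue\leq1+\eta$ everywhere, $\ue=0$ where $d\geq\CC\ep$, and
$\ue\geq(1-\sigma)^2\geq1-\eta$ where $d\leq-\CC\ep$. As soon as
$\CC\ep<2d_0$, this is \eqref{result}.\qed

\section{The time origin of the drifted interface}\label{s:origin}

\begin{proof}[Proof of Proposition \ref{prop:origin}]
Let $(X^\ep,\xi^\ep)$ be the characteristics \eqref{char} of
$\Gamma_t^\ep$. Those of $\widehat\Gamma_t^\ep$, denoted by
$(\widehat X,\widehat\xi\,)$, have $c\equiv c^*$ and start from
$(X^\ep,\xi^\ep)(\te,\cdot)$. As in subsection \ref{ss:distance}, the two
families differ by $\OO(\te)$ in each $C^j(\Gamma_0)$. Thus
$\widehat\Gamma_t^\ep$ is a normal graph over $\Gamma_t^\ep$, with heights
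\[
h(t,y):=d(t,\widehat X(t,y))=\OO(\te)\,.
\]
Estimate \eqref{result} carries over to $\widehat\Gamma_t^\ep$ if we add
$\sup_y|h(t,y)|$ to the width $\CC\ep$. This proves the last assertion.

The unit vectors $\widehat\xi/|\widehat\xi|$ and $\n d(t,\widehat X)$
differ by $\OO(\te)$, so their scalar product is
$1+\OO((\te)^2)=1+\OO(\ep)$. From \eqref{char} and \eqref{d2} we obtain
\[
h_t=c^*-c^\ep(t)+\OO(|h|+\ep)\,,\qquad
h(0,y)=\te\,\frac{\partial v}{\partial n}(0,y)+\OO(\ep)\,.
\]
Therefore
\[
h(\te,y)=\gamma(y)\,\te+\OO(\ep)\,,\qquad
\gamma(y):=c^*+\frac{\partial v}{\partial n}(0,y)\,.
\]

If $\gamma\equiv0$, Gronwall's lemma gives $h=\OO(\ep)$ on $[\te,T]$, and
\eqref{result} holds for $\widehat\Gamma_t^\ep$ with a larger $\CC$.

If $\gamma(y)\neq0$ for some $y$, consider the ball of center
$\widehat X(\te,y)$ and radius $|\gamma(y)|\te/2$. By Theorem
\ref{th:main}, for small $\ep$, either $\ue(\te,\cdot)=0$ in the whole
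ball or $\ue(\te,\cdot)\geq1-\eta$ in the whole ball. But the ball
contains points on both sides of $\widehat\Gamma^\ep_{\te}$, at distance
$|\gamma(y)|\te/4$ from it. Since $\te/\ep\to\infty$, \eqref{result}
fails for $\widehat\Gamma^\ep_{\te}$, whatever the constant $\CC$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} M. Alfaro, D. Hilhorst and H. Matano, \emph{The singular
limit of the Allen-Cahn equation and the FitzHugh-Nagumo system},
J. Differential Equations {\bf 245} (2008), 505--565.

\bibitem{AL} M. Alfaro and E. Logak, \emph{Convergence to a propagating
front in a degenerate Fisher-KPP equation with advection},
arXiv:1104.3696 (2011). Statements and numbering refer to this version.

\bibitem{Aro} D. G. Aronson, \emph{Density-dependent
interaction-diffusion systems}, in Dynamics and Modelling of Reactive
Systems, Academic Press, 1980, 161--176.

\bibitem{ACP} D. G. Aronson, M. G. Crandall and L. A. Peletier,
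\emph{Stabilization of solutions of a degenerate nonlinear diffusion
problem}, Nonlinear Anal. {\bf 6} (1982), 1001--1022.

\bibitem{ARR} C. Atkinson, G. E. H. Reuter and C. J. Ridler-Rowe,
\emph{Traveling wave solutions for some nonlinear diffusion equations},
SIAM J. Math. Anal. {\bf 12} (1981), 880--892.

\bibitem{BH} M. Bertsch and D. Hilhorst, \emph{A density dependent
diffusion equation in population dynamics: stabilization to
equilibrium}, SIAM J. Math. Anal. {\bf 17} (1986), 863--883.

\bibitem{Bir} Z. Bir\'o, \emph{Stability of travelling waves for
degenerate reaction-diffusion equations of KPP-type}, Adv. Nonlinear
Stud. {\bf 2} (2002), 357--371.

\bibitem{Chen} X. Chen, \emph{Generation and propagation of interfaces
for reaction-diffusion equations}, J. Differential Equations {\bf 96}
(1992), 116--141.

\bibitem{DB} E. DiBenedetto, \emph{Continuity of weak solutions to a
general porous medium equation}, Indiana Univ. Math. J. {\bf 32} (1983),
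83--118.

\bibitem{Dkh} F. Dkhil, \emph{Singular limit of a degenerate
chemotaxis-Fisher equation}, Hiroshima Math. J. {\bf 34} (2004),
101--115.

\bibitem{DQZ} Y. Du, F. Quir\'os and M. Zhou, \emph{Logarithmic
corrections in Fisher-KPP type porous medium equations}, J. Math. Pures
Appl. {\bf 136} (2020), 415--455.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions
of nonlinear diffusion equations to travelling front solutions}, Arch.
Rational Mech. Anal. {\bf 65} (1977), 335--361.

\bibitem{Fish} R. A. Fisher, \emph{The wave of advance of advantageous
genes}, Ann. Eugenics {\bf 7} (1937), 355--369.

\bibitem{GN} W. S. C. Gurney and R. M. Nisbet, \emph{The regulation of
inhomogeneous populations}, J. Theoret. Biol. {\bf 52} (1975), 441--457.

\bibitem{GM} M. E. Gurtin and R. C. MacCamy, \emph{On the diffusion of
biological populations}, Math. Biosci. {\bf 33} (1977), 35--49.

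\bibitem{HKLM} D. Hilhorst, R. Kersner, E. Logak and M. Mimura,
\emph{Interface dynamics of the Fisher equation with degenerate
diffusion}, J. Differential Equations {\bf 244} (2008), 2870--2889.

\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold
aggregation viewed as an instability}, J. Theoret. Biol. {\bf 26} (1970),
399--415.

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov,
\emph{\'Etude de l'\'equation de la diffusion avec croissance de la
quantit\'e de mati\`ere et son application \`a un probl\`eme biologique},
Bull. Univ. \'Etat Moscou, S\'er. Internat. A {\bf 1} (1937), 1--26.

\bibitem{MT} M. Mimura and T. Tsujikawa, \emph{Aggregating pattern
dynamics in a chemotaxis model including growth}, Physica A {\bf 230}
(1996), 499--543.

\bibitem{PV} A. de Pablo and J. L. V\'azquez, \emph{Travelling waves and
finite propagation in a reaction-diffusion equation}, J. Differential
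Equations {\bf 93} (1991), 19--61.

\end{thebibliography}

\end{document}
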